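\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathscr{A}}
\newcommand{\calM}{\mathscr{M}}
\newcommand{\calN}{\mathscr{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\GL}{\operatorname{GL}}
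\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title[Class Number Relations and Galois Representations]{Class Number Relations and the Number of Galois Representations Modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $F$ be a totally real field of degree $d\geq 2$ and put $\theta=\min(1/2,d/8)$. We prove that for every large prime $p$ there are at least $p^{d+\theta-\eps}$ two-dimensional mod $p$ Galois representations of $F$ which are unramified outside $p$ and have cyclotomic determinant and large image. Varying the weight accounts for only about $p^d$ of them. The proof reads the Eichler--Selberg class number relations as a statement about the rank of a matrix of class numbers. It also gives a lower bound in the level aspect.
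\end{abstract}

\maketitle

\section{Introduction}
Let $H(n)$ be the Hurwitz class number. The relation of Kronecker and Hurwitz,
\[
\sum_{t\in\Z}H(4n-t^2)+\sum_{ab=n}\min(a,b)=2\sum_{a\mid n}a,
\]
is the first of an infinite sequence. For even $k\geq 4$, Eichler and Selberg showed that
\begin{equation}\label{eqES}
\sum_{t\in\Z}P_k(t,n)H(4n-t^2)+\sum_{ab=n}\min(a,b)^{k-1}=-2\Tr\big(T_n\mid S_k(\SL_2(\Z))\big),
\end{equation}
where $P_k(t,n)$ is the coefficient of $X^{k-2}$ in $(1-tX+nX^2)^{-1}$. H. Cohen \cite{Coh} conjectured a companion to \eqref{eqES} on $\Gamma_0(4)$, and M. H. Mertens \cite{Mer} proved it by means of mock modular forms.

Relations of this kind remain useful modulo a prime $p$. P. Hartung \cite{Har} used the first one to find class numbers prime to $p$. Here we go in the opposite direction, from class numbers to eigenforms. The rank of the matrix $(\Tr T_mT_n)_{m,n}$ is the number of normalized eigenforms. Its rank modulo $p$ is at most the number of \emph{congruence classes} of eigenforms, and counting those amounts to counting Galois representations.

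This counting problem goes back to Serre and Tate. Up to twist, every system of Hecke eigenvalues modulo $p$ of level one occurs in weight at most $p+1$, so there are at most $p^3/48+O(p^2)$ of them. Varying the weight and the twist gives a lower bound of order $p^2$. C. Khare \cite{Kha} asked for the true order of growth, and T. Centeleghe conjectured that the upper bound is asymptotically sharp; see \cite{Cen,CG} for computations. Upper bounds for other groups are due to A. Ghitza \cite{Ghi}, D. Reduzzi \cite{Red}, and Y. Terakado and C.-F. Yu \cite{TY}. The obstacle to a lower bound is that all the eigenforms of one weight might fall into very few congruence classes.

\mbox{}\\
We study the problem over a totally real field $F$ of degree $d\geq 2$. Call a continuous representation $\overline\rho:G_F\to\GL_2(\overline\F_p)$ \emph{large} if its projective image is conjugate to $\PSL_2(\F_{p^r})$ or $\PGL_2(\F_{p^r})$ for some $r\geq 1$. Let $N_F(p)$ be the number of isomorphism classes of large representations which are unramified at all finite places not above $p$ and whose determinant is the mod $p$ cyclotomic character. Since the determinant is fixed, twisting contributes only a bounded factor. There are about $p^d$ weights, and a typical weight carries about $p^d$ Hilbert eigenforms. Khare's question therefore takes the following form.

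\begin{question}\label{quest}
Where between $p^{d}$ and $p^{2d}$ does $N_F(p)$ lie?
\end{question}

Our main result gains a power of $p$ over the number of weights, with no exceptional set of primes.

\begin{theorem}\label{main}
Let $F$ be a totally real field of degree $d\geq 2$, put $\theta=\min\left(\frac12,\frac d8\right)$, and let $\eps>0$. For every sufficiently large prime $p$ we have
\[
N_F(p)\geq p^{\,d+\theta-\eps}.
\]
\end{theorem}

We know of no earlier lower bound for $F\neq\Q$ which exceeds the number of weights by an unbounded factor. The theorem does not settle Question \ref{quest}: it falls well short of the exponent $2d$ suggested by Centeleghe's conjecture. A consequence for non-solvable extensions ramified only at $p$ is given in Corollary \ref{corFields}.

The same argument applies when the level grows instead of the weight.

\begin{theorem}\label{level}
Let $F$ and $\eps$ be as above. Let $\fq$ be a prime ideal of norm $q$ and let $\ell\nmid q(q^2-1)$ be a prime. If $Y=\min(\ell^{1/2},q^{1/8})$ is sufficiently large in terms of $F$ and $\eps$, then the Hilbert newforms of parallel weight $2$, level $\fq^2$ and trivial character give rise to at least $qY^{1-\eps}$ non-isomorphic semisimple representations $G_F\to\GL_2(\overline\F_\ell)$.
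\end{theorem}

The proof runs as follows. We lift the weights modulo $p$ to characters of a finite torus in weight $2$. The class number relations for all these characters then fit into a single integer matrix, whose entries are small and are made of class numbers of CM extensions of $F$. If there were few Galois representations, this matrix would have small rank modulo $p$. On the other hand, a fourth moment calculation shows that it has large rank over $\Q$. Its minors would then be too small to contain the resulting power of $p$.

Comparing the size of a determinant with the power of $p$ dividing it is an old device, familiar from Maillet's determinant and the index of irregularity \cite{CO}. The use of the trace formula to force variety among Hecke eigenvalues in characteristic zero is due to J.-P. Serre \cite{Ser}.

Section \ref{secPre} states the results that we quote. In Section \ref{secLem} we construct the matrix and estimate its rank, and in Section \ref{secProof} we deduce the two theorems.

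\section{Preliminaries}\label{secPre}
We write $\calO$ for the ring of integers of $F$, $h_F$ for its class number and $\Nm$ for the absolute norm. Implied constants depend only on $F$ and on the parameters $\eps$ and $\delta$ where these occur. For each prime $\ell$ we fix an embedding of $\overline\Q\subset\C$ into $\overline\Q_\ell$, and we use it to reduce algebraic integers to $\overline\F_\ell$.

Throughout, $\fn\neq\calO$ is a product of at most $d$ distinct prime ideals, each of sufficiently large norm. We put $\Gamma=\PGL_2(\calO/\fn)$ and $k_\fp=\calO/\fp$.

\subsection{Characters of Finite Tori}
Let $s=(s_\fp)_{\fp\mid\fn}$ be a tuple of signs, and put
\[
C=\prod_{\fp\mid\fn}C_\fp,\qquad C_\fp=\left\{x\in\overline k_\fp^{\,\times}\ :\ x^{\Nm\fp-s_\fp}=1\right\}.
\]
Thus $|C|\asymp\Nm\fn$. A character $\chi=(\chi_\fp)$ of $C$ is called \emph{regular} if $\chi_\fp^2\neq 1$ for all $\fp\mid\fn$.

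Let $t,\nu\in\calO$ be such that $\nu(t^2-4\nu)$ is prime to $\fn$, and let $\gamma_{t,\nu}\in\Gamma$ be the image of a matrix with trace $t$ and determinant $\nu$. We say that $(t,\nu)$ has \emph{type $s$} if the quadratic character of $t^2-4\nu$ modulo $\fp$ is $s_\fp$ for every $\fp\mid\fn$. A \emph{root} of $(t,\nu)$ is a tuple $\alpha=(\alpha_\fp)$ of roots $\alpha_\fp\in\overline k_\fp$ of $X^2-tX+\nu$. There are at most $2^d$ roots. If $(t,\nu)$ has type $s$, then
\[
x(\alpha):=\frac{\alpha}{t-\alpha}
\]
lies in $C$.

By the character table of $\PGL_2$ over a finite field, to each regular $\chi$ belongs an irreducible representation $\sigma_\chi=\bigotimes\sigma_{\chi_\fp}$ of $\Gamma$. The factor $\sigma_{\chi_\fp}$ has dimension $\Nm\fp+s_\fp$; it is a principal series if $s_\fp=1$ and cuspidal if $s_\fp=-1$. The class function $\varphi_\chi=(\prod_\fp s_\fp)\Tr\sigma_\chi$ satisfies
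\begin{equation}\label{eqChar}
\varphi_\chi(\gamma_{t,\nu})=\begin{cases}\sum_{\alpha}\chi(x(\alpha))&\text{if $(t,\nu)$ has type $s$},\\ 0&\text{otherwise},\end{cases}
\end{equation}
where $\alpha$ runs through the roots of $(t,\nu)$.

\subsection{Hilbert Modular Forms}
For regular $\chi$ let $\calA(\chi)$ be the set of cuspidal automorphic representations $\pi$ of $\PGL_2(\bbA_F)$ which have parallel weight $2$, are unramified outside $\fn$, and whose restriction to $\PGL_2(\calO_\fp)$ contains $\sigma_{\chi_\fp}$ for each $\fp\mid\fn$. Such a $\pi$ has conductor $\fn^2$. At $\fp\mid\fn$ it is a tame principal series or a supercuspidal representation of depth zero. Its Langlands parameter at $\fp$ has no monodromy and restricts to $\psi\oplus\psi^{-1}$ on the inertia group $I_\fp$. Here $\psi$ has the same order as $\chi_\fp$, and for given $s_\fp$ the pairs $\psi^{\pm1}$ and $\chi_\fp^{\pm1}$ determine each other.

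For a prime $\fq\nmid\fn$ let $\lambda_\pi(\fq)$ be the eigenvalue of the Hecke operator $T_\fq$. It is an algebraic integer. By Carayol \cite{Car} and Taylor \cite{Tay} there is a representation $\rho_\pi:G_F\to\GL_2(\overline\Q_\ell)$, unramified outside $\fn\ell$, with cyclotomic determinant and
\[
\Tr\rho_\pi(\mathrm{Frob}_\fq)=\lambda_\pi(\fq)\qquad(\fq\nmid\fn\ell).
\]
It is compatible with the local Langlands correspondence at the primes not above $\ell$. At the primes above $\ell$ it is potentially semistable with Hodge--Tate weights $0$ and $1$, and again compatible with the local Langlands correspondence \cite{Sai,Ski}. We write $\overline\rho_\pi$ for its semisimplified reduction and put
\[
r_\ell(\chi)=\#\big(\{\overline\rho_\pi:\pi\in\calA(\chi)\}/\cong\big).
\]

When $\ell$ lies below $\fn$, the reduction $\overline\rho_\pi$ no longer determines $\chi^{\pm1}$. The following consequence of known results shows that it nearly does.

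\begin{proposition}\label{propTypes}
Let $\ell=p\geq 5$ be unramified in $F$, and let $\fn=p\calO$ and $\fp\mid p$. For each semisimple representation $\kappa:I_\fp\to\GL_2(\overline\F_p)$ there is a set of $O(1)$ characters of $C_\fp$ which contains $\chi_\fp$ whenever $\pi\in\calA(\chi)$ and $(\overline\rho_\pi|_{I_\fp})^{\mathrm{ss}}\cong\kappa$.
\end{proposition}
\begin{proof}
The restriction of $\rho_\pi$ to the decomposition group at $\fp$ is potentially Barsotti--Tate of the tame type belonging to $\sigma_{\chi_\fp}$. Let $\overline r$ be the reduction of a stable lattice. By \cite[Theorem A]{GK}, some Jordan--H\"older factor of the reduction of $\sigma_{\chi_\fp}$ is a Serre weight in which $\overline r$ has a crystalline lift. Since $F_\fp/\Q_p$ is unramified, the main local theorem of \cite{GLS} places this weight in the explicit set attached to $\overline r$ in \cite[\S3]{BDJ}. That set is contained in the one attached to $\overline r^{\mathrm{ss}}$, which depends only on $\kappa$ and has size bounded in terms of $[F_\fp:\Q_p]$. Finally, the list of Jordan--H\"older factors in \cite[\S1]{Dia} shows that the number of principal series and cuspidal representations whose reduction contains a given Serre weight is bounded in terms of $[F_\fp:\Q_p]$.
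\end{proof}

\subsection{Class Numbers}
The totally positive elements of $F$ which generate the square of an ideal form a finite group modulo $F^{\times2}$. Fix a set $E\subset\calO$ of representatives with $1\in E$, and write $\eta\calO=\fc_\eta^2$ for $\eta\in E$. For totally positive $\nu\in\calO$ put
\[
I(\nu)=\{(\eta,t)\ :\ \eta\in E,\ t\in\fc_\eta,\ 4\eta\nu-t^2\text{ is totally positive}\}.
\]
Given $(\eta,t)\in I(\nu)$, let $\xi$ be a root of $X^2-tX+\eta\nu$. Then $K=F(\xi)$ is a CM field, and $\calO+\fc_\eta^{-1}\xi$ is an order in $K$ of relative discriminant $(t^2-4\eta\nu)\fc_\eta^{-2}$. The analogue of the Hurwitz class number is
\[
H(\eta,t;\nu)=\sum_{S}\frac{h(S)}{h_F\,[S^\times:\calO^\times]},
\]
where $S$ runs through the orders of $K$ containing $\calO+\fc_\eta^{-1}\xi$.

The unit indices are bounded in terms of $F$. So there is an integer $e=e(F)\geq1$ such that every $eH(\eta,t;\nu)$ is a positive integer. The formula for the class number of an order and the Brauer--Siegel theorem give
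\begin{equation}\label{eqSiegel}
\Nm(4\eta\nu-t^2)^{\frac12-\eps}\ll H(\eta,t;\nu)\ll\Nm(4\eta\nu-t^2)^{\frac12+\eps}.
\end{equation}

We need the following form of the class number relations of Eichler \cite{Eic} and Shimizu \cite{Shi}; see also \cite[Chapters 30 and 41]{Voi}. We write $\lambda_\pi(m)$ for $\lambda_\pi(m\calO)$.

\begin{theorem}\label{thmTrace}
Let $\chi$ be regular. There are integers $c_\pi$, $\pi\in\calA(\chi)$, with the following property. Let $m,n$ be totally positive generators of two distinct prime ideals, and suppose that $\eta mn(4\eta mn-t^2)$ is prime to $\fn$ for all $(\eta,t)\in I(mn)$. Then
\begin{equation}\label{eqTrace}
\sum_{(\eta,t)\in I(mn)}H(\eta,t;mn)\,\varphi_\chi(\gamma_{t,\eta mn})=\sum_{\pi\in\calA(\chi)}c_\pi\lambda_\pi(m)\lambda_\pi(n).
\end{equation}
\end{theorem}

We recall how this normalization arises. Let $j\in\{0,1\}$ be congruent to $d$ modulo $2$. Let $B$ be a quaternion algebra over $F$ which is split at all finite places and at exactly $j$ real places, and put $G=B^\times/F^\times$. Let $Z$ be a point if $j=0$ and $\C\setminus\R$ if $j=1$, and let $U(\fn)$ be the principal congruence subgroup. As $d\geq2$, the space
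\[
G(F)\backslash\big(Z\times G(\bbA_{F,f})/U(\fn)\big)
\]
is compact. Take the Lefschetz number of $gT_mT_n$ on this space, multiply it by $\varphi_\chi(g)$, and average over $g\in\Gamma$.

Since $\dim\sigma_\chi>1$, one-dimensional automorphic representations do not contribute. By the Jacquet--Langlands correspondence the average therefore has the shape of the right-hand side of \eqref{eqTrace}. On the other hand, all fixed points have index $1$ and come from elements of $G(F)$ which are elliptic at every real place. After scaling, such an element has reduced norm $\eta mn$ and reduced trace $t$ with $(\eta,t)\in I(mn)$, where $t$ is determined up to sign. It has $2^j$ fixed points on $Z$. The orbits of its adelic centralizer torus on the relevant maximal orders correspond to the orders $S$ above, and the orbit of $S$ has mass $h(S)/(h_F[S^\times:\calO^\times])$. So the average equals $2^{j-1}$ times the left-hand side of \eqref{eqTrace}. For $t=0$ the factor $\frac12$ comes from the two components of the centralizer.

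\section{Some Lemmas}\label{secLem}
We start with two standard facts from linear algebra. For an integer matrix $M$ we write $\rk_0M$ for its rank over $\Q$ and $\rk_\ell M$ for its rank modulo $\ell$.

\begin{lemma}\label{lemLin}
Let $M$ be a non-zero integer matrix whose rows have Euclidean length at most $L$. Then
\[
\rk_0M\geq\frac{\big(\Tr MM^{t}\big)^2}{\Tr\big((MM^{t})^2\big)}\qquad\text{and}\qquad \rk_\ell M\geq\left(1-\frac{\log L}{\log\ell}\right)\rk_0M.
\]
\end{lemma}
\begin{proof}
The first inequality is the Cauchy--Schwarz inequality for the non-zero eigenvalues of $MM^t$. For the second, let $r=\rk_0M$ and choose a non-zero minor $\Delta$ of size $r$. By the Smith normal form, $\ell^{\,r-\rk_\ell M}$ divides $\Delta$. By Hadamard's inequality, $|\Delta|\leq L^r$.
\end{proof}

For the rest of this section we fix $0<\delta<1$. We let $Q$ be sufficiently large in terms of $F$ and $\delta$, and we assume that
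\begin{equation}\label{eqHyp}
Q^{2+\delta}\leq\ell,\qquad Q^{8+\delta}\leq\Nm\fn,\qquad Q^{2+\delta}\leq\Nm\fp\ \text{ and }\ \ell\nmid(\Nm\fp)^2-1\ \text{ for all }\fp\mid\fn.
\end{equation}

There are $\asymp Q/\log Q$ prime ideals with norm in $(Q,2Q]$ which have a totally positive generator. After multiplication by a totally positive unit, all conjugates of this generator are $\asymp Q^{1/d}$. Choose one such generator for each ideal, and from these choose two disjoint sets $\calM$ and $\calN$ of the same size $R\asymp Q/\log Q$. Their elements are prime to $\fn\ell$.

Let $m\in\calM$, $n\in\calN$ and $(\eta,t)\in I(mn)$. All conjugates of $t$ are $O(Q^{1/d})$, so
\[
|I(mn)|\ll Q\qquad\text{and}\qquad 0<\Nm(4\eta mn-t^2)\ll Q^2.
\]
By \eqref{eqHyp} the element $4\eta mn-t^2$ is prime to $\fn$, and Theorem \ref{thmTrace} applies.

There are $\gg R^2Q$ triples $(m,n,t)\in\calM\times\calN\times\calO$ for which $mn-t^2$ is totally positive. For them $\Nm(4mn-t^2)\asymp Q^2$. There are at most $2^d$ types, so we can and do \emph{choose $s$ such that $(t,mn)$ has type $s$ for $\gg R^2Q$ of these triples}.

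\begin{definition}
An \emph{edge} from $m\in\calM$ to $n\in\calN$ is a triple $(\eta,t,\alpha)$, where $(\eta,t)\in I(mn)$, the pair $(t,\eta mn)$ has type $s$, and $\alpha$ is a root of this pair. Its \emph{label} is $x(\alpha)\in C$, and its \emph{weight} is the positive integer $eH(\eta,t;mn)$.

Let $a(m,n;x)$ be the total weight of the edges from $m$ to $n$ with label $x$. The \emph{class number matrix} is
\[
A=\big(a(m,n;yz^{-1})\big)_{(m,y)\in\calM\times C,\ (n,z)\in\calN\times C}.
\]
For a character $\chi$ of $C$ we put
\[
A_\chi=\Big(\sum_{x\in C}a(m,n;x)\chi(x)\Big)_{m\in\calM,\ n\in\calN},
\]
and we write $\rk_\ell A_\chi$ for the rank of its reduction to $\overline\F_\ell$.
\end{definition}

\begin{lemma}\label{lemSpec}
We have $\rk_\ell A=\sum_\chi\rk_\ell A_\chi$, and $\rk_\ell A_\chi\leq r_\ell(\chi)$ for regular $\chi$.
\end{lemma}
\begin{proof}
By \eqref{eqHyp} the order of $C$ is prime to $\ell$. The Fourier transform on $C$ is therefore invertible over $\overline\F_\ell$, and it turns $A$ into the direct sum of the $A_\chi$.

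For regular $\chi$, equations \eqref{eqChar} and \eqref{eqTrace} show that the $(m,n)$ entry of $A_\chi$ is $e\sum_\pi c_\pi\lambda_\pi(m)\lambda_\pi(n)$. The reductions of $\lambda_\pi(m)$ and $\lambda_\pi(n)$ depend only on $\overline\rho_\pi$. Collecting the terms with the same $\overline\rho_\pi$, we obtain the reduction of $A_\chi$ as a sum of $r_\ell(\chi)$ matrices of rank at most one.
\end{proof}

To bound $\rk_0A$ from below we have to count closed paths of length four. The next two lemmas turn this into a problem on quadratic polynomials over $F$ and solve it.

Fix $m,m'\in\calM$ and $\eta,\eta'\in E$, and put $\mu=\eta m$ and $\mu'=\eta'm'$. By a \emph{triple} we now mean $(n,t,t')$ with $n\in\calN$, $(\eta,t)\in I(mn)$ and $(\eta',t')\in I(m'n)$. To it we attach the polynomial
\begin{equation}\label{eqP}
P_{n,t,t'}(X)=nX^2-tt'X+\big(\mu't^2+\mu t'^2-4\mu\mu'n\big)\in\calO[X].
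\end{equation}
Its discriminant is $(t^2-4\mu n)(t'^2-4\mu'n)$. Let $W(\mu,\mu')$ be the number of ordered pairs of triples whose polynomials have a common root in $\calO/\fn$.

\begin{lemma}\label{lemPaths}
For $z\in C$ let $M(z)$ be the number of ways to choose $n\in\calN$, an edge $(\eta,t,\alpha)$ from $m$ to $n$, and an edge $(\eta',t',\alpha')$ from $m'$ to $n$, such that $x(\alpha)/x(\alpha')=z$. Then
\[
\sum_{z\in C}M(z)^2\ll W(\mu,\mu').
\]
\end{lemma}
\begin{proof}
Given such a choice, put $\beta=t-\alpha$ and $\beta'=t'-\alpha'$. In $\prod_\fp\overline k_\fp$ define
\[
u=\frac{\alpha\beta'+\beta\alpha'}{n},\qquad u^*=\frac{\alpha\alpha'+\beta\beta'}{n}.
\]
Both edges have type $s$. So at each $\fp$ the Frobenius either fixes all of $\alpha_\fp,\beta_\fp,\alpha'_\fp,\beta'_\fp$, or it swaps $\alpha_\fp$ with $\beta_\fp$ and $\alpha'_\fp$ with $\beta'_\fp$. Hence $u\in\calO/\fn$. From $\alpha\beta=\mu n$ and $\alpha'\beta'=\mu'n$ we get
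\[
u+u^*=\frac{tt'}{n},\qquad uu^*=\frac{\mu n(t'^2-2\mu'n)+\mu'n(t^2-2\mu n)}{n^2},
\]
so that $P_{n,t,t'}(u)=0$. Since $z=\alpha\beta'/(\beta\alpha')$, we also have
\begin{equation}\label{equz}
u^2=\mu\mu'\,(z+2+z^{-1}).
\end{equation}

Let $V(u)$ be the number of triples whose polynomial vanishes at $u\in\calO/\fn$. A triple comes from at most $4^d$ choices of $(\alpha,\alpha')$. Thus $M(z)\leq4^d\sum_uV(u)$, where the sum is over the solutions $u$ of \eqref{equz}. This equation links each $z$ to at most $2^d$ values of $u$, and each $u$ to at most $2^d$ values of $z$. Therefore $\sum_zM(z)^2\ll\sum_uV(u)^2$. Each polynomial \eqref{eqP} has at most $2^d$ roots in $\calO/\fn$, so $\sum_uV(u)^2\leq2^dW(\mu,\mu')$.
\end{proof}

\begin{lemma}\label{lemCount}
We have $W(\mu,\mu')\ll Q^3$ if $m\neq m'$, and $W(\mu,\mu')\ll Q^4$ if $m=m'$.
\end{lemma}
\begin{proof}
Suppose that
\[
P=P_{n,t,t'}=aX^2+bX+c\qquad\text{and}\qquad P_1=P_{n_1,t_1,t_1'}=a_1X^2+b_1X+c_1
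\]
have a common root modulo $\fn$. Then their resultant
\[
(ac_1-a_1c)^2-(ab_1-a_1b)(bc_1-b_1c)
\]
lies in $\fn$. At each real place the three coefficients of $P$ and of $P_1$ are $O(Q^{1/d})$, $O(Q^{2/d})$ and $O(Q^{3/d})$ respectively. So the resultant has norm $O(Q^8)$, and by \eqref{eqHyp} it is zero. It follows that $P$ and $P_1$ are proportional, or else they have a common root in $F$.

\emph{Proportional polynomials.} Here $nP_1=n_1P$. Once $(n,t,t')$ and $n_1$ are given, this determines $t_1t_1'$ and $\mu't_1^2+\mu t_1'^2$. It therefore determines the sum and the product of $\mu't_1^2$ and $\mu t_1'^2$, which leaves at most $8$ choices for $(t_1,t_1')$.

There are $O(Q^3)$ triples, so the case $n_1=n$ contributes $O(Q^3)$. If $n_1\neq n$, then $nt_1t_1'=n_1tt'$ shows that the prime $n$ divides $t$ or $t'$. The quotient is an integer with bounded conjugates, so it has $O(1)$ possible values. This leaves $O(Q^2)$ choices for $(n,t,t')$ and $O(Q)$ for $n_1$. The contribution is again $O(Q^3)$.

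\emph{A common root $u\in F$.} We first make an observation. Let $K/F$ be a CM extension, and let $\nu$ be of the form $\mu n$ or $\mu'n$ with $n\in\calN$. Then
\begin{equation}\label{eqObs}
\#\big\{t\in\calO\ :\ F\big(\sqrt{t^2-4\nu}\,\big)=K\big\}\ll1,
\end{equation}
uniformly in $K$. Indeed, each such $t$ is the trace of an integer of $K$ of relative norm $\nu$. This integer generates one of the $O(1)$ ideals of $K$ dividing $\nu$. Two generators of one ideal with the same relative norm differ by a root of unity, and $K$ contains $O(1)$ of those.

Now $P$ is reducible, so its discriminant is a square, and
\[
K:=F\big(\sqrt{t^2-4\mu n}\,\big)=F\big(\sqrt{t'^2-4\mu'n}\,\big).
\]
By \eqref{eqObs}, the pair $(n,t)$ leaves $O(1)$ choices for $t'$. So there are $O(Q^2)$ triples with a reducible polynomial, and $O(Q^4)$ pairs of them. This finishes the case $m=m'$.

Let $m\neq m'$. Then $\mu\mu'$ is not a square in $F$, so $u^2-4\mu\mu'\neq0$. The equation $P(u)=0$ can be rewritten as
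\[
(2\mu t'-ut)^2=(u^2-4\mu\mu')(t^2-4\mu n).
\]
Hence $K=F\big(\sqrt{u^2-4\mu\mu'}\,\big)$. The same holds for the triple $(n_1,t_1,t_1')$, so both triples belong to the same field $K$. After choosing $(n,t,t')$ in $O(Q^2)$ ways and $n_1$ in $O(Q)$ ways, we are left by \eqref{eqObs} with $O(1)$ choices for $t_1$ and $t_1'$. The contribution is $O(Q^3)$.
\end{proof}

\begin{proposition}\label{propRank}
Under the assumptions \eqref{eqHyp} we have
\[
\sum_{\chi}\rk_\ell A_\chi\gg Q^{1-\delta}\Nm\fn,
\]
where $\chi$ runs through all characters of $C$.
\end{proposition}
\begin{proof}
By \eqref{eqSiegel} every edge has weight $\ll Q^{1+\delta/10}$. By our choice of $s$, there are $\gg R^2Q$ edges of weight $\gg Q^{1-\delta/10}$. Since all weights are positive,
\[
\Tr AA^t=|C|\sum_{m,n,x}a(m,n;x)^2\gg|C|\,R^2Q^{3-\delta/5}.
\]
Next,
\[
\Tr\big((AA^t)^2\big)=|C|\sum_{m,m'\in\calM}\ \sum_{z\in C}\Big(\sum_{n\in\calN}\ \sum_{x/x'=z}a(m,n;x)\,a(m',n;x')\Big)^2.
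\]
We bound each weight by $O(Q^{1+\delta/10})$ and separate the $O(1)$ pairs $(\eta,\eta')$ by the Cauchy--Schwarz inequality. Lemmas \ref{lemPaths} and \ref{lemCount} then give
\[
\Tr\big((AA^t)^2\big)\ll|C|\,Q^{4+2\delta/5}\,\big(R^2Q^3+RQ^4\big)\ll|C|\,Q^{9+2\delta/5}.
\]
By the first part of Lemma \ref{lemLin},
\begin{equation}\label{eqRank0}
\rk_0A\gg|C|\,R^4Q^{-3-4\delta/5}\gg Q^{1-\delta}\Nm\fn.
\end{equation}

It remains to bound the rows of $A$. The label $x$ of an edge satisfies $x+2+x^{-1}=t^2/(\eta mn)$. So for given $m,n,\eta$ it determines $t^2$ modulo $\fn$. The difference of two possible values of $t^2$ has norm $O(Q^2)$, so the label determines $t^2$ itself. Each entry of $A$ is thus a sum of $O(1)$ weights. Each row has $O(RQ)$ non-zero entries, and hence length $O(Q^{2+\delta/10})$. For large $Q$ this is at most $L=Q^{2+\delta/2}$. The second part of Lemma \ref{lemLin} and \eqref{eqHyp} now give
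\[
\rk_\ell A\geq\left(1-\frac{2+\delta/2}{2+\delta}\right)\rk_0A\gg\rk_0A.
\]
The proposition follows from \eqref{eqRank0} and Lemma \ref{lemSpec}.
\end{proof}

\section{A Proof of the Lower Bounds}\label{secProof}
We may assume that $\eps$ is small. We begin with the level aspect, which needs no $p$-adic Hodge theory.

\begin{proof}[Proof of Theorem \ref{level}]
Take $\fn=\fq$ and $Q=Y^{1-\eps/4}$. Choose $\delta>0$, depending only on $\eps$, so small that \eqref{eqHyp} holds and $Q^{1-\delta}\geq Y^{1-\eps/2}$. The group $C$ is cyclic, so at most two of its characters are not regular. They contribute at most $2R\ll Q$ to the sum in Proposition \ref{propRank}. Lemma \ref{lemSpec} therefore gives
\[
\sum_{\chi\text{ regular}}r_\ell(\chi)\gg qY^{1-\eps/2}.
\]
For $\pi\in\calA(\chi)$ the restriction of $\rho_\pi$ to $I_\fq$ is $\psi\oplus\psi^{-1}$, where $\psi$ has order prime to $\ell$. So $\overline\rho_\pi$ determines $\psi^{\pm1}$, and with it $\chi^{\pm1}$. Each representation is thus counted at most twice in the last sum, and the theorem follows.
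\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p$ be large, and in particular unramified in $F$. Take
\[
\fn=p\calO,\qquad\ell=p,\qquad Q=p^{\theta-\eps/4}.
\]
We have $\Nm\fn=p^d$, and each $\Nm\fp$ is a power of $p$. Since $\theta\leq\frac12$ and $\theta\leq\frac d8$, we can choose $\delta>0$, independently of $p$, so small that \eqref{eqHyp} holds and $Q^{1-\delta}\geq p^{\theta-\eps/2}$. Proposition \ref{propRank} gives
\begin{equation}\label{eqSum}
\sum_\chi\rk_pA_\chi\gg p^{d+\theta-\eps/2}.
\end{equation}

We first discard a few characters. Let $\omega$ be the mod $p$ cyclotomic character. Semisimple mod $p$ representations of $I_\fp$ factor through tame inertia, which is procyclic. So there are $O(1)$ semisimple two-dimensional representations of $I_\fp$ with determinant $\omega$ and projective image of order at most $5$. Call $\chi$ \emph{good} if it is regular and no $\chi_\fp$ lies in one of the sets which Proposition \ref{propTypes} attaches to these representations. This excludes $O(1)$ values of each $\chi_\fp$, so $O(p^{d-1})$ characters are not good. They contribute $O(Rp^{d-1})=O(p^d)$ to \eqref{eqSum}. By Lemma \ref{lemSpec},
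\[
\sum_{\chi\text{ good}}r_p(\chi)\gg p^{d+\theta-\eps/2}.
\]
Let $\Sigma$ be the set of isomorphism classes of the $\overline\rho_\pi$ with $\pi\in\calA(\chi)$ and $\chi$ good. By Proposition \ref{propTypes}, each of them comes from $O(1)$ characters $\chi$. Hence
\begin{equation}\label{eqSigma}
|\Sigma|\gg p^{d+\theta-\eps/2}.
\end{equation}

Every $\overline\rho\in\Sigma$ is unramified at the finite places not above $p$ and has determinant $\omega$. It remains to show that only $O(p^d)$ of them fail to be large. For each $\fp\mid p$, the projective image of $I_\fp$ contains an element of order greater than $5$. So the projective image of $\overline\rho$ is not $A_4$, $S_4$ or $A_5$. By Dickson's classification of the finite subgroups of $\PGL_2(\overline\F_p)$, the representation $\overline\rho$ is reducible, or irreducible and dihedral, or large.

If $\overline\rho$ is reducible, then $\overline\rho=\psi\oplus\omega\psi^{-1}$. The character $\psi$ has order prime to $p$, so it factors through the narrow ray class group modulo $p$. This group has order $O(p^d)$.

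If $\overline\rho$ is irreducible and dihedral, then it is induced from a character $\psi$ of a quadratic extension $K/F$, and $K$ lies in the field cut out by $\overline\rho$. The image of $\overline\rho$ has order prime to $p$, so the image of $I_\fp$ is cyclic. A generator has projective order greater than $2$, whereas every element outside $G_K$ has projective order $2$. Hence $K/F$ is unramified at all finite places, and there are $O(1)$ choices for $K$. The character $\psi$ factors through the narrow ray class group of $K$ modulo $p$. Up to $O(1)$ choices it is determined by its restriction to $(\calO_K/p)^\times$. Its restriction to $(\calO/p)^\times$ is prescribed by $\det\overline\rho=\omega$. So the number of $\psi$ is
\[
\ll\frac{|(\calO_K/p)^\times|}{|(\calO/p)^\times|}\ll p^d.
\]

Together with \eqref{eqSigma} this gives $N_F(p)\gg p^{d+\theta-\eps/2}$, which proves the theorem.
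\end{proof}

\begin{corollary}\label{corFields}
Let $L$ run through the Galois extensions of $F$ which are unramified at all finite places not above $p$ and have Galois group $\PSL_2(\F_{p^r})$ or $\PGL_2(\F_{p^r})$ for some $r=r(L)$. For every $\eps>0$ and every sufficiently large prime $p$,
\[
\sum_Lr(L)\geq p^{\,d+\theta-\eps}.
\]
\end{corollary}
\begin{proof}
The projectivization of a representation counted by $N_F(p)$ cuts out such a field $L$. Every automorphism of $\PSL_2(\F_{p^r})$ or $\PGL_2(\F_{p^r})$ is a field automorphism followed by a conjugation in $\PGL_2(\F_{p^r})$. So $L$ comes from at most $r(L)$ conjugacy classes of such projective representations. Two lifts of one of these which are both counted by $N_F(p)$ differ by a character of order at most $2$ that is unramified at the finite places not above $p$. There are $O(1)$ such characters. Thus $N_F(p)\ll\sum_Lr(L)$, and we apply Theorem \ref{main} with $\eps/2$.
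\end{proof}

\begin{remark}
The two terms in $\theta$ have different origins. The term $d/8$ comes only from the size of the resultant in Lemma \ref{lemCount}, and it plays no role for $d\geq4$. The term $1/2$ comes from Hadamard's inequality: the rows of $A$ have length about $Q^2$, and this has to be smaller than $p$. A full answer to Question \ref{quest} would therefore need a further idea. For the same reason, Theorem \ref{level} gives only a bounded gain when $\ell$ is fixed.
\end{remark}

\end{document}
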